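\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\typ}{\mathrm{typ}}

\begin{document}
\title{\bf Sheets of intransitive geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gramlich and Van Maldeghem extended Tits' lemma to intransitive geometries by
showing that the universal completion of the amalgam of parabolics has the
universal cover as its coset geometry. We give a short proof of their theorem,
starting from the definitions. The universal completion permutes the sheets of
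every covering, and the map required by the universal property is an orbit map of
this action. No automorphism has to be lifted.
\end{abstract}

\section{Introduction}

A standard way of identifying the universal completion of an amalgam is to let the
expected group act on a simply connected geometry. The method rests on a lemma of
Tits \cite{Tits86}, see also Pasini \cite{Pasini} and Section 1.4 of Ivanov,
Shpectorov \cite{IS}. Its role in the theorems of Curtis, Tits and Phan is surveyed
by Gramlich \cite{Survey}. In its usual form the lemma asks for a flag-transitive
group. Motivated by the finite orthogonal groups, Gramlich and Van Maldeghem
\cite[Theorem 3.1]{GVM} allowed several orbits of each type, with a \emph{hall} $W$
of orbit representatives in place of a chamber. They proved that the coset geometry
of the universal completion is the universal cover, and that the universal
completion maps onto the given group with the fundamental group as kernel. Other
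intransitive actions are treated by Gramlich, Horn, Pasini and Van Maldeghem
\cite{GHPV}.

The proof in \cite{GVM} first turns the given geometry into a coset geometry, by a
reconstruction theorem of Stroppel \cite{Stroppel}, and compares residues to obtain
a covering. It then lifts the parabolics to the fundamental cover, checks by
explicit homotopies that the lifts agree, and applies the reconstruction theorem
again. The theorem can also be deduced from the general theory of groups acting on
complexes, since $W$ spans a simply connected strict fundamental domain for the
$2$-skeleton; see Soul\'e \cite{Soule}, Brown \cite{Brown}, Abels, Holz \cite{AH}
and Chapter II.12 of Bridson, Haefliger \cite{BH}. This only moves the work
elsewhere. The proofs of such results that we know lift automorphisms to a simply
connected cover, or rewrite edge paths as words, or call on Bass--Serre theory or
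the van Kampen theorem.

The shortest of these arguments is the one by lifting. Besides showing that the
coset geometry is a cover and that $W$ lifts, it has to construct a simply
connected cover, lift the parabolics to automorphism groups of that cover, compare
the two covers, and derive the universal property from simple connectivity. We
replace these four steps with one observation. Over a translate $gW$, any covering
falls apart into copies of $gW$, its \emph{sheets}. If $a$ fixes $w\in W$, then
$gW$ and $gaW$ share the element $gw$, so a sheet over $gW$ can be turned about its
element over $gw$ into a sheet over $gaW$. These moves satisfy the defining
relations of the universal completion. Hence that group acts on the sheets, and an
orbit map gives the universal property. Sheets also take care of the first half of
the theorem, where a single identity replaces the reconstruction theorem and the
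comparison of residues.

Section~\ref{prelim} contains the definitions and one lemma, and Section~\ref{main}
the proof. Section~\ref{example} exhibits the action on sheets in a covering to
which the parabolics do not lift. Homotopy enters only through a textbook fact that
translates the result into a statement on $\pi_1$. We prove that fact in an
appendix, so the proof of the theorem depends on no outside result.

Let us finally say which ideas are borrowed. Building a covering out of an
abstractly presented group goes back at least to Macbeath \cite{Macbeath} and
Koszul; see N.~V.~Ivanov \cite{Ivanov} for a recent account. Verifying a universal
property on arbitrary coverings, instead of computing with loops, is the idea of
Grothendieck's proof of the van Kampen theorem, see Fulton
\cite[Chapter 14]{Fulton}. The sheets form a chamber system in the sense of Tits
\cite{Tits81}, and our action is modelled on the action of a Coxeter group on the
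flags of a polytope, see Hartley \cite{Hartley}. What this note contributes is the
proof obtained by putting these ideas together.

\section{Preliminaries}\label{prelim}

The terminology is that of \cite{GVM}.

\subsection{Pregeometries and halls}

\begin{definition}[Pregeometry, geometry]
A \textbf{pregeometry} $\G=(X,*,\typ)$ over $I$ is a set $X$ with a reflexive
symmetric \textbf{incidence} relation $*$ and a surjection $\typ:X\to I$, such that
distinct incident elements have distinct types. Its \textbf{rank} is $|I|$. Sets of
pairwise incident elements are \textbf{flags}, and flags in which all types occur
are \textbf{chambers}. If each flag extends to a chamber, $\G$ is a
\textbf{geometry}. A \textbf{homomorphism} is a map preserving types and incidence.
Subsets of $X$ carry the induced incidence, and connectivity refers to the
incidence graph.
\end{definition}

\begin{definition}[Hall]
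A \textbf{hall} is a subset of $X$ in which all types occur and any two elements of
distinct types are incident.
\end{definition}

A hall with at least two types is connected.

\subsection{Coverings and simple connectivity}

\begin{definition}[Covering]
A surjective homomorphism $\alpha:\G'\to\G$ of connected pregeometries is a
\textbf{covering} if the following hold.
\begin{description}
\item[(C1)] If $\alpha(x')*y$, then exactly one element over $y$ is incident with $x'$.
\item[(C2)] If $y'*x'*z'$ and $\alpha(y')*\alpha(z')$, then $y'*z'$.
\end{description}
A covering $\pi:\hG\to\G$ is \textbf{universal} if, for every covering
$\alpha:\G'\to\G$ and all $\hat x$, $x'$ with $\pi(\hat x)=\alpha(x')$, there is a
unique covering $\beta:\hG\to\G'$ with $\alpha\beta=\pi$ and $\beta(\hat x)=x'$.
\end{definition}

Conditions (C1) and (C2) say that $\alpha$ maps the residue of each $x'$, that is,
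the set of the other elements incident with $x'$, isomorphically onto the residue
of $\alpha(x')$. So a cover of a geometry is a geometry: complete a flag inside the
residue of one of its elements.

To verify universality it suffices to find a \emph{homomorphism} $\beta$ with
$\alpha\beta=\pi$ and $\beta(\hat x)=x'$. Such a map is unique by (C1) and the
connectivity of $\hG$. It is an isomorphism on residues because $\alpha$ and $\pi$
are. Hence its image is closed under incidence, and is all of $\G'$.

\begin{definition}[Splitting]
A homomorphism $\alpha:\G'\to\G$ \textbf{splits} over a subset $H$ of $\G$ if it
maps each connected component of $\alpha^{-1}(H)$ isomorphically onto $H$.
\end{definition}

\begin{lemma}\label{hall}
In rank at least three, a covering $\alpha:\G'\to\G$ splits over every hall $H$ of $\G$.
\end{lemma}

\begin{proof}
Let $p'$ lie over $p\in H$, and let $H_0$ consist of the elements of $H$ whose type
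is not that of $p$. As two types remain, $H_0$ is connected. For $x\in H_0$ let
$s(x)$ be the element over $x$ incident with $p'$, and for $r\in H\setminus H_0$
let $r_x$ be the element over $r$ incident with $s(x)$. If $x*y$ in $H_0$, then
(C2) gives first $s(x)*s(y)$ and then $r_x*s(y)$, whence $r_x=r_y$. So $s(r):=r_x$
does not depend on $x$. This defines a homomorphism $s:H\to\G'$ with
$\alpha s=\mathrm{id}$ and $s(p)=p'$. By (C1), an element over $y\in H$ that is
incident with some $s(x)$ equals $s(y)$. Hence $s(H)$ is the component of $p'$ in
$\alpha^{-1}(H)$.
\end{proof}

\begin{definition}[Fundamental group]
A \textbf{path} is a finite sequence of consecutively incident elements, and a
\textbf{cycle} is a closed path. \textbf{Homotopy} of paths is generated by the
insertion and deletion of cycles of length at most three. For connected $\G$, the
classes of cycles at a fixed element form the \textbf{fundamental group}
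$\pi_1(\G)$. If it is trivial, $\G$ is \textbf{simply connected}.
\end{definition}

The following is the textbook fact proved in the appendix.

\begin{proposition}[cf.\ Chapter 8 of Seifert, Threlfall \cite{ST}]\label{deck}
Let $\pi:\hG\to\G$ be a universal covering, and let a group $N$ act on $\hG$ by
automorphisms, preserving every fibre of $\pi$ and acting regularly on one of them.
Then $\hG$ is simply connected and $\pi_1(\G)\cong N$.
\end{proposition}

\subsection{Amalgams and coset pregeometries}

Let $G$ be a group of automorphisms of $\G$ and let $W$ be a hall.

\begin{definition}[Amalgam of parabolics, universal completion]
The \textbf{amalgam of parabolics} $\A=\A(\G,G,W)$ consists of the stabilizers of
the nonempty flags in $W$, with the inclusions that come from inclusions of flags.
Its \textbf{universal completion} $U=\mathcal{U}(\A)$ is its colimit. Thus $U$ has
generators $a_w$, for $w\in W$ and $a\in G_w$, and defining relations
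\begin{description}
\item[(R1)] $a_wb_w=(ab)_w$ for $a,b\in G_w$,
\item[(R2)] $a_v=a_w$ for $v*w$ and $a\in G_v\cap G_w$.
\end{description}
The \textbf{natural homomorphism} $\psi:U\to G$ sends $a_w$ to $a$.
\end{definition}

Larger flags give no further relations, because the stabilizer of a flag containing
$v$ and $w$ lies in $G_v\cap G_w$. The subgroup $U_w=\{a_w\mid a\in G_w\}$ is the
copy of $G_w$ in $U$; it is mapped isomorphically onto $G_w$ by $\psi$.

\begin{definition}[Coset pregeometry]
The \textbf{coset pregeometry} $\hG$ of $U$ has the elements $[u,w]:=(uU_w,w)$, of
type $\typ(w)$, for $u\in U$ and $w\in W$. Elements of distinct types are incident
if their cosets meet.
\end{definition}

Since $W$ is a hall, the incident pairs of $\hG$ are precisely the pairs $[u,v]$,
$[u,w]$ with $u\in U$ and $v*w$. Hence $\psi$ induces a homomorphism
\[
\pi:\hG\to\G,\qquad [u,w]\mapsto\psi(u)w,
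\]
which maps $[u,W]:=\{[u,w]\mid w\in W\}$ isomorphically onto $\psi(u)W$. In rank at
least two $\hG$ is connected, because $[u,W]$ is connected and meets $[ua_w,W]$,
and the $a_w$ generate $U$.

\section{Covering theory of intransitive geometries}\label{main}

We can now prove Theorem 3.1 of \cite{GVM}.

\begin{theorem}[Fundamental theorem of geometric covering theory]\label{fund}
Let $\G=(X,*,\typ)$ be a connected geometry of rank at least three, let $G$ be a
group of automorphisms of $\G$, and let $W\subseteq X$ meet each $G$-orbit exactly
once. Suppose that
\begin{enumerate}
\item[\rm(i)] $W$ is a hall, and
\item[\rm(ii)] for each chamber $V\subseteq W$, the group $G$ is
incidence-transitive and pennant-transitive on $GV$, that is, any two flags in $GV$
of the same type and of size two or three are conjugate under $G$.
\end{enumerate}
Then $\psi:\mathcal{U}(\A)\to G$ is surjective, $\hG$ is a simply connected
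geometry, and $\pi:\hG\to\G$ is a universal covering. Moreover
$\ker\psi\cong\pi_1(\G)$, so that $\mathcal{U}(\A)$ is an extension $\pi_1(\G).G$.
\end{theorem}

\begin{proof}
We need (ii) only in the following form.
\begin{description}
\item[(T)] Every flag $F$ of at most three elements lies in a translate $gW$.
\end{description}
Indeed, the representatives in $W$ of the elements of $F$ have distinct types. By
(i) they lie in a chamber $V\subseteq W$, and by (ii) some $g$ maps them onto $F$.

Put $K=\psi(U)$. If $gW$ meets $KW$, say $gv=kw$, then $v=w$ and
$g\in kG_w\subseteq K$. So by (T) the set $KW$ is closed under incidence. It
therefore equals $X$ and meets every $gW$. Hence $\psi$ and $\pi$ are surjective.

\medskip\noindent
\emph{Step 1: $\pi$ is a covering.}
Fix $g\in G$, and let $[t,v]$, $[t,w]$ be an incident pair in $\pi^{-1}(gW)$, where
$v=w$ is allowed. As $W$ meets each orbit once, $a:=\psi(t)^{-1}g$ fixes $v$ and
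$w$. The only element of $tU_v$ over $g$ is $ta_v$, the only element of $tU_w$ over
$g$ is $ta_w$, and by (R2)
\[
ta_v=ta_w .
\]
Thus each element of $\pi^{-1}(gW)$ lies in $[u,W]$ for exactly one
$u\in\psi^{-1}(g)$, and incident elements have the same $u$. In other words, $\pi$
splits over $gW$, with components $[u,W]$ for $u\in\psi^{-1}(g)$. By (T), any
instance of (C1) or (C2) takes place over some $gW$, hence inside one such
component, where $\pi$ is an isomorphism. So $\pi$ is a covering, and $\hG$ is a
geometry.

\medskip\noindent
\emph{Step 2: $U$ acts on the sheets of any covering $\alpha:\G'\to\G$.}
A \textbf{sheet} with \textbf{label} $g\in G$ is a pair $S=(g,C)$, where $C$ is a
component of $\alpha^{-1}(gW)$. By Lemma~\ref{hall}, for each $w\in W$ there is
exactly one element $S(w)$ of $C$ over $gw$, and $v*w$ implies $S(v)*S(w)$. If
$a\in G_w$, then $S(w)$ lies over $gw=gaw$, and we define
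\[
S\cdot a_w:=\text{the sheet with label $ga$ that contains $S(w)$.}
\]
In particular
\begin{equation}\label{pivot}
(S\cdot a_w)(w)=S(w).
\end{equation}
Both $(S\cdot a_w)\cdot b_w$ and $S\cdot(ab)_w$ have label $gab$ and contain
$S(w)$. This is (R1), and since $S\cdot 1_w=S$, the $a_w$ act as permutations. If
$v*w$ and $a\in G_v\cap G_w$, then $S(v)$ and $S(w)$ are incident elements of
$\alpha^{-1}(gaW)$, so they lie in the same component. This is (R2). Hence $U$ acts
on the sheets from the right, and $S\cdot u$ has label $g\psi(u)$.

\medskip\noindent
\emph{Step 3: $\pi$ is universal.}
Let $\hat x=[t,v]$ and $x'$ satisfy $\pi(\hat x)=\alpha(x')$. Let $T$ be the sheet
with label $\psi(t)$ that contains $x'$. Then $S:=T\cdot t^{-1}$ has label $1$. Put
\[
\beta[u,w]:=(S\cdot u)(w).
\]
This is well defined by \eqref{pivot}, and $\beta(\hat x)=T(v)=x'$. We have
$\alpha\beta=\pi$ because $S\cdot u$ has label $\psi(u)$. Finally $\beta$ is a
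homomorphism, because it maps each $[u,W]$ isomorphically onto the component given
by $S\cdot u$. So $\pi$ is universal.

\medskip
The group $N=\ker\psi$ acts on $\hG$ by $n[u,w]=[nu,w]$ and preserves the fibres of
$\pi$. By Step 1 with $g=1$, each element over $w\in W$ equals $[n,w]$ for exactly
one $n\in N$. Proposition~\ref{deck} now gives the remaining assertions.
\end{proof}

\begin{corollary}[Tits' lemma]
Let $\G$ be a geometry of rank at least three, not assumed connected, and let $G$
and $W$ be as in Theorem~\ref{fund}. Then $\G$ is simply connected exactly when
$\psi:\mathcal{U}(\A)\to G$ is an isomorphism.
\end{corollary}

\begin{proof}
If $\psi$ is surjective, then $\G=\pi(\hG)$ is connected. So either condition allows
us to apply Theorem~\ref{fund}, which gives $\ker\psi\cong\pi_1(\G)$.
\end{proof}

The proof does not require the number of orbits of each type to be finite. The third
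type was used only in Lemma~\ref{hall}, and it cannot be dispensed with: for the
trivial group acting on the complete bipartite graph $K_{2,2}$ one has $U=1$ and
$\pi_1(\G)\cong\Z$.

\section{The action on sheets: an example}\label{example}

The action of Step 2 exists even when the parabolics do not lift to $\G'$. This is
why we could work with an arbitrary covering.

Let $m\geq2$ and tile the torus $\mathbb{R}^2/(2m\Z)^2$ by unit squares. The
elements of $\G$ of types $1$, $2$, $3$ are the grid points with even coordinate
sum, those with odd coordinate sum, and the squares. A grid point is incident with
its four neighbours and with the four squares at it. Let $G$ be generated by the
reflections
\[
r_i:(x,y)\mapsto(2i-x,y),\qquad s_j:(x,y)\mapsto(x,2j-y),\qquad i,j\in\{0,1\},
\]
and let $W$ consist of the square $[0,1]^2$ and its corners. The group $G$ is
regular on the squares and has two orbits of each of the types $1$ and $2$. Every
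flag lies in a translate of $W$, so Theorem~\ref{fund} applies. The corner $(i,j)$
has stabilizer $\langle r_i\rangle\times\langle s_j\rangle$, whence
\[
U\cong D_\infty\times D_\infty,\qquad
\ker\psi=\langle(r_0r_1)^m,(s_0s_1)^m\rangle\cong\Z^2 .
\]

Each subgroup $\Lambda\leq(2m\Z)^2$ gives a covering by the tiling of
$\mathbb{R}^2/\Lambda$. Its sheets are its squares, taken with their corners. The
generator $r_i$ of $U$ moves every square across that vertical side whose first
coordinate is congruent to $i$ modulo $2$, and $s_j$ does the same with the
horizontal sides. This makes sense for every $\Lambda$. On the other hand, the
automorphism $r_0$ of $\G$ lifts to the cover only if $\Lambda$ is invariant under
$(x,y)\mapsto(-x,y)$, which fails for $\Lambda=\{(2mk,2ml)\mid k\equiv l \bmod 3\}$.

\section{Appendix: The fundamental group}

For completeness we include the standard proof of Proposition~\ref{deck}.

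\begin{proof}
Choose $\hat x$ in a fibre on which $N$ is regular, and put $x=\pi(\hat x)$. By (C1)
each path starting at $x$ has a unique lift starting at $\hat x$. By (C1) and (C2),
cycles of length at most three lift to cycles, so homotopic paths have homotopic
lifts. Send a cycle at $x$ to the element $n\in N$ for which its lift ends at
$n\hat x$. This defines a homomorphism $\pi_1(\G)\to N$, which is surjective since
$\hG$ is connected.

Now consider the homotopy classes $[\gamma]$ of paths starting at $x$. Give
$[\gamma]$ the type of the end of $\gamma$, and declare it incident with the classes
obtained by extending $\gamma$ by one step. This is a connected pregeometry, and the
end point map to $\G$ satisfies (C1) and (C2). Universality gives a map $\beta$ over
$\G$ from $\hG$ to this cover that sends $\hat x$ to the trivial class. By (C1),
$\beta$ sends the end of the lift of $\gamma$ to $[\gamma]$. So if the lift of a
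cycle $\gamma$ is closed, then $\gamma$ is null-homotopic, and so is its lift. Hence
$\pi_1(\G)\to N$ is injective and $\pi_1(\hG)=1$.
\end{proof}

\end{document}
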